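\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bNil}{\mathbf{Nil}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\oo}{\otimes}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

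\begin{document}
\title{Torus actions and relative K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a map of quasi-compact, quasi-separated schemes over a ring $A$,
equivariant for a split torus. We show that $K_n(f)$ and $\Pic(f)$ are direct
sums over the rays of the character lattice, and that every nonzero ray
carries a continuous $W(A)$-module. As an application, we compute the dilated
$K$-theory of monoid algebras with arbitrary coefficients, and determine
exactly when large dilations kill their reduced $K_n$.
\end{abstract}
\maketitle

\section*{Introduction}

A morphism of schemes $f:X\to S$ has relative groups $K_n(f)$ and $\Pic(f)$;
the former lie in a long exact sequence
\[
K_{n+1}(S)\to K_{n+1}(X)\to K_n(f)\to K_n(S)\to K_n(X).
\]
When $f$ comes from a map of commutative rings $A\to B$, Sadhu and Weibel
\cite{SW} proved that the summands $NK_n(f)$ of $K_n(f[t])$ and $N\Pic(f)$ of
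$\Pic(f[t])$ are continuous modules over the big Witt vectors $W(A)$,
compatibly with the determinant. We show that this is one case of a structure
theorem for all torus actions.

Throughout, schemes are quasi-compact and quasi-separated, and $K$-theory is
nonconnective. Taking $X=\emptyset$ gives the absolute groups of $S$.
A {\it ray} in a torsionfree abelian group is a class for the relation
``$m\gamma=m'\gamma'$ for some integers $m,m'>0$.'' In particular, $0$ is a
ray. Our first result combines Theorems \ref{rays}, \ref{module} and \ref{Pic}.

\begin{theorem}\label{A}
Let $T$ be a split torus with character lattice $M$, and $f:X\to S$ a
$T$-equivariant morphism of schemes over a commutative ring $A$.
\begin{enumerate}
\item There are natural decompositions, indexed by the rays of $M$:
\[
K_n(f)=\bigoplus\nolimits_\rho K_n(f)_\rho\quad(n\in\Z),\qquad
\Pic(f)=\bigoplus\nolimits_\rho\Pic(f)_\rho .
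\]
\item If $\rho\ne0$, each $\lambda:M\to\Z$ which is positive on $\rho$ makes
$K_n(f)_\rho$ and $\Pic(f)_\rho$ into continuous $W(A)$-modules.
\item For these structures, $\det:K_0(f)_\rho\to\Pic(f)_\rho$ is a
$W(A)$-linear surjection.
\end{enumerate}
\end{theorem}

The theorem of Sadhu and Weibel is the case of $\mathbb G_m$ scaling the
variable of $A[t]\to B[t]$. For a single $\N$-graded ring, the module
structure on $K$-theory is due to Weibel \cite{W}, building on Stienstra
\cite{St}. The closest earlier work is that of Haesemeyer and Weibel
\cite{HW}, where the decomposition by rays appears, with one Witt vector
action for each $\N$-grading. They obtain it from cyclic and topological
cyclic homology, for monoid algebras $R[P]$ in which $R$ contains a field and
$P$ contains no line. In Theorem \ref{A} there is no field, the action is
arbitrary, and the schemes need not be affine. Our main input is Quinn's
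theorem \cite{Q}, the Farrell--Jones conjecture for $\Z^r$.

For polynomial extensions the summands can be written down
(Theorem \ref{Nr} and Example \ref{poly}).

\begin{theorem}\label{B}
For every morphism $f$ and $r\ge1$ there is a natural isomorphism
\[
N^rK_n(f)\cong\bigoplus_v\ \bigoplus_{j=0}^{r-1}NK_{n-j}(f)^{\binom{r-1}{j}},
\]
where $v$ runs over the primitive vectors of $\Z^r$ with positive
coordinates. The summand indexed by $v$ is that of the ray through $v$.
\end{theorem}

For a ring, this formula was conjectured by Davis \cite[Conjecture 4]{D}.
It was proved for commutative $\Q$-algebras in \cite{CHWW1}, and polynomial
rings are among the algebras treated in \cite{HW}. We claim no priority for
the case of a single ring; we need the explicit relative form proved below.

We then turn to dilations. Let $P\ne0$ be a finitely generated submonoid of a
lattice, with no nonzero units. Write $L$ for the group it generates, $r$ for
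the rank of $L$, and $C\subset L\oo\R$ for its cone. For a face $F$ of $C$,
let $L_F$ be the group generated by $P\cap F$; the map
$\Z[P]\to\Z[P\cap F]\subset\Z[L_F]$ is restriction to a torus orbit.
Let $\Kb_n(f[P])$ be the kernel of the restriction $K_n(f[P])\to K_n(f)$ for
$F=0$. Multiplication by $c$ on $P$ induces the dilation $\theta_c$ of
$K_n(f[P])$, and $t\mapsto t^c$ induces the operator $V_c$ on $NK_*(f)$.
The following is proved in Section \ref{sec:dil}.

\begin{theorem}\label{C}
Let $f$ be any morphism of schemes, or any homomorphism of associative rings.
\begin{enumerate}
\item If $u\in K_n(f[P])$ vanishes in $K_n(f[L_F])$ for every face $F$, then
$\theta_cu=0$ for all sufficiently large $c$.
\item For every sequence of integers $c_1,c_2,\ldots\ge2$,
\[
\varinjlim_{\theta_{c_i}}\Kb_n(f[P])\cong
\bigoplus_{0\ne\rho\subset C}\ \bigoplus_{j=0}^{d(\rho)-1}
\Bigl(\varinjlim_{c_i^jV_{c_i}}NK_{n-j}(f)\Bigr)^{\binom{d(\rho)-1}{j}}.
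\]
Here $\rho$ runs over rays of $L$, and $d(\rho)$ is the dimension of the
smallest face containing $\rho$.
\item Each element of $\Kb_n(f[P])$ is killed by all sufficiently large
dilations if and only if $NK_q(f)=0$ for $n-r<q\le n$.
\end{enumerate}
\end{theorem}

Gubeladze's nilpotence conjecture is the vanishing of the left side of (2)
for a commutative regular ring. He proved it in characteristic $0$
\cite{G1,G2}. Corti\~nas, Haesemeyer, Walker and Weibel
\cite[Theorem 0.1]{CHWW2} proved it in general, and extended it to
$K$-regular rings which are flat over a suitable commutative regular ring.
Theorem \ref{C} gives the vanishing for every $K$-regular ring, and computes
the limit when there is no regularity at all. The proof uses neither trace
maps nor cdh descent.

\section{Laurent polynomial extensions}\label{sec:laurent}

In this section, in Theorem \ref{rays}, and in Sections \ref{sec:cones} and
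\ref{sec:dil}, $f$ may also be a map of associative unital rings; the map
$R\to0$ gives $K_*(R)$.

For a commutative ring $\Lambda$, let $f_\Lambda$ be the base change of $f$
along $\Z\to\Lambda$. Then $K_*(f_\Lambda)$ is a graded $K_*(\Lambda)$-module,
and it commutes with filtered colimits in $\Lambda$. For a monoid $P$ we write
$f[P]$ for $f_{\Z[P]}$, and $x^a$ for the monomials. A unit $b$ has a class
$\{b\}\in K_1(\Lambda)$; these symbols anticommute, and
$\{b\}\{b\}=\{-1\}\{b\}$. If $\xi\in K_*(f[t])$ and $b\in\Lambda$, then
$\xi(b)\in K_*(f_\Lambda)$ is the image of $\xi$ under $t\mapsto b$. Thus
$NK_*(f)=\{\xi:\xi(0)=0\}$.

Let $L$ be a lattice with basis $b_1,\dots,b_r$, and put
$\omega_I=\prod_{i\in I}\{x^{b_i}\}$ for $I\subseteq\{1,\dots,r\}$. For each
primitive $v\in L$ choose a complement $L_v=L_{-v}$ to $\Z v$ and a basis of
it, and define $\omega_{v,J}$ for $J\subseteq\{1,\dots,r-1\}$ in the same way.

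\begin{theorem}[Quinn, Davis]\label{quinn}
The maps $e\mapsto e\,\omega_I$ and $\xi\mapsto\xi(x^v)\,\omega_{v,J}$ give an
isomorphism
\[
\bigoplus_IK_{n-|I|}(f)\ \oplus\ \bigoplus_{v\ \mathrm{primitive}}\
\bigoplus_JNK_{n-|J|}(f)\ \xrightarrow{\ \cong\ }\ K_n(f[L]).
\]
\end{theorem}

\begin{proof}
For a ring $R$, this is \cite[Corollary 2]{D}, deduced there from \cite{Q}.
By the remark following the proof of \cite[Theorem 1]{D}, the components of
the isomorphism are the assembly map of $L$ with coefficients in $R$, and the
assembly maps of the $L_v$ with coefficients in $R[\Z v]$, restricted to the
two copies of $NK_*(R)$. The assembly map of a lattice is Loday's, given by
products with symbols; see \cite{HP}.

The displayed map comes from a map of spectra which is natural in the ring or
scheme. Both sides satisfy Mayer--Vietoris for open covers \cite[8.1]{TT}, so
it is an equivalence for every scheme. Now pass to the homotopy fibers
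defining $K(f)$.
\end{proof}

The case $L=\Z$ is the Fundamental Theorem:
\begin{equation}\label{FT}
K_n(f[t,1/t])=K_n(f)\oplus K_{n-1}(f)\{t\}\oplus N_+\oplus N_-,
\end{equation}
where $N_\pm$ consists of the $\xi(t^{\pm1})$ with $\xi\in NK_n(f)$. We
identify $NK_n(f)$ with $N_+$, and $K_n(f[t])$ with $K_n(f)\oplus N_+$. By
iteration, $K_n(f[\N^r])$ injects into $K_n(f[\Z^r])$.

\begin{lemma}\label{dlog}
If $\xi\in NK_n(f)$ then $\xi\{t\}\in NK_{n+1}(f)$.
\end{lemma}

\begin{proof}
The subgroup $K_*(f[t])$ is the kernel of the boundary map $\partial$ from
$K_*(f[t,1/t])$ to the $K$-theory of $f[t]$ with supports on $t=0$. Up to
sign, $\partial(\xi\{t\})$ is the product of $\xi$ with the class of
$\Z[t]/(t)$. This is the direct image of $\xi(0)=0$. Thus multiplication by
$\{t\}$ takes $NK_*(f)$ into $K_*(f[t])$.

Write $\xi\{t\}=e+\xi'$ with $e\in K_{n+1}(f)$ and $\xi'\in NK_{n+1}(f)$. Then
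$e\{t\}=(\xi\{-1\}-\xi')\{t\}$ also lies in $K_*(f[t])$, so $e=0$ by
\eqref{FT}.
\end{proof}

Let $\rho$ be a nonzero ray in a torsionfree abelian group $\Gamma$. Define
$K_*(f[\Gamma])_\rho$ to be the subgroup generated by the elements
\begin{equation}\label{gens}
\xi(x^\gamma)\{x^{\gamma_1}\}\cdots\{x^{\gamma_k}\},\qquad
\xi\in NK_*(f),\ \gamma\in\rho,\ \gamma_i\in\Gamma,\ k\ge0.
\end{equation}
For $\rho=0$, replace $\xi(x^\gamma)$ by an arbitrary element of $K_*(f)$.

\begin{proposition}\label{group}
We have $K_n(f[\Gamma])=\bigoplus_\rho K_n(f[\Gamma])_\rho$, naturally in $f$.
Moreover:
\begin{enumerate}
\item If $\Gamma$ is a lattice, the summand of the ray through a primitive
$v$ is the image of $\bigoplus_JNK_{n-|J|}(f)$ in Theorem \ref{quinn}.
\item Any homomorphism $\phi:\Gamma\to\Gamma'$ takes the summand of $\rho$
into that of the ray containing $\phi(\rho)$.
\item For a ray $\sigma$ of $\Gamma''$, the summand
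$K_n((f[\Gamma'])[\Gamma''])_\sigma$ is the sum of the
$K_n(f[\Gamma'\oplus\Gamma''])_\rho$ with $\rho$ projecting into $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) is clear from the generators, since $\xi(1)\in K_*(f)$. For (1), write
$\gamma=mv$, so that $\xi(x^\gamma)=(V_m\xi)(x^v)$. Expand the symbols in
\eqref{gens} in terms of $v$ and the basis of $L_v$, and remove repeated
factors using $\{b\}\{b\}=\{-1\}\{b\}$. The factors $\{-1\}$ can be absorbed
into the element of $NK_*(f)$, and so can $\{x^v\}$, by Lemma \ref{dlog}. This
proves (1). Likewise the summand of $0$ is spanned by the $e\,\omega_I$. So
Theorem \ref{quinn} gives the decomposition for lattices, and a filtered
colimit gives it for all $\Gamma$.

For (3), write $\gamma=\gamma'+\gamma''$. Then $\xi(x^\gamma)$ is the value at
$x^{\gamma''}$ of $\xi(x^{\gamma'}t)\in NK_*(f[\Gamma'])$. Expanding the
symbols, we see that the summand of $\rho$ lies in that of $\sigma$. Equality
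follows, as we are comparing two direct sum decompositions of one group.
\end{proof}

\begin{theorem}\label{Nr}
Inside $K_n(f[\Z^r])$, the group $N^rK_n(f)$ is the sum of the
$K_n(f[\Z^r])_\rho$ for which all coordinates of $\rho$ are positive.
\end{theorem}

\begin{proof}
Let $\pi_j$ be the projection of $K_n(f[\Z^r])$ onto the summand $N_+$ of
\eqref{FT} for the variable $x_j$, the other variables being regarded as
coefficients. By Proposition \ref{group}(3), its image is the sum over the
rays with positive $j$th coordinate. It remains to see that $N^rK_n(f)$ is the
intersection of these images.

The image of $\pi_r$ is the kernel of the map
$K_n(f[x_r][\Z^{r-1}])\to K_n(f[\Z^{r-1}])$ given by $x_r\mapsto0$. By
naturality, the $\pi_j$ with $j<r$ commute with this map and with inverting
$x_r$. By induction on $r$, the intersection is therefore the kernel of
$N^{r-1}K_n(f[x_r])\to N^{r-1}K_n(f)$, which is $N^rK_n(f)$.
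\end{proof}

\section{The $W(A)$-module $NK_n(f)$ for schemes}

In this section and the next, $f$ is a morphism of schemes over $A$. The
additive group of $W(A)$ is $(1+tA[[t]])^\times$, and its unit element is
$1-t$. A $W(A)$-module is {\it continuous} when the annihilator of each
element contains some $I_m=1+t^mA[[t]]$.

Let $z$ be a unit in a commutative $A$-algebra $A'$ which is finite and free
over $A$. Put $\chi(z)=\det_A(1-tz)\in W(A)$. Let $\Theta_z$ be the operator on
$K_*(f[t])$, or on $K_*(f[t,1/t])$, obtained by extending scalars to $A'$,
substituting $t\mapsto zt$, and applying the transfer $\tr$ from $A'$ to $A$.

\begin{lemma}\label{approx}
Given $w,w'\in W(A)$ and $m\ge1$, there is such a pair $(A',z)$ of rank $2m$,
with $z$ of norm $1$, such that $\chi(z)\equiv w$ and $\chi(z^{-1})\equiv w'$
modulo $I_m$.
\end{lemma}

\begin{proof}
Choose $g=1+\dots+t^{2m}$ in $A[t]$ so that $g\equiv w$ and
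$h(t)=t^{2m}g(1/t)\equiv w'$ modulo $t^m$. For $A'=A[z]/(h(z))$ we have
$\chi(z)=g$ and $\chi(z^{-1})=h$.
\end{proof}

The action in the next result is the tensor product action of \cite{St} and
\cite[\S5]{SW}; compare \cite{Tab} for dg categories. Continuity does not
follow formally from Mayer--Vietoris, so we give a proof.

\begin{proposition}\label{NK}
There is a unique continuous $W(A)$-module structure on $NK_n(f)$ in which
each $\chi(z)$ acts as $\Theta_z$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{approx}. For an $A$-scheme $Y$, let
$\bNil(Y)$ be the stable $\infty$-category of perfect complexes on $Y[s]$
supported on $s=0$. These are the quasi-coherent complexes on $Y[s]$ which are
perfect over $Y$ and on which $s$ is nilpotent. Let $\Nil_*(f)$ be the
cokernel of the map $K_*(f)\to K_*\bNil(f)$ which lets $s$ act as zero. Put
$s=1/t$. The localization sequence for $Y[t]\subset\mathbb P^1_Y$ and the
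projective bundle formula \cite[7.3, 7.4]{TT} give an isomorphism
\[
\partial:NK_n(f)\xrightarrow{\ \cong\ }\Nil_{n-1}(f).
\]

An endomorphism $\alpha$ of a finitely generated projective $A$-module $E$
acts on $\bNil(Y)$ by $(N,s)\mapsto(E\oo_AN,\alpha\oo s)$, naturally in $Y$.
By additivity, $\Nil_*(f)$ is a module over $\End_0(A)$, the Grothendieck ring
of the pairs $(E,\alpha)$ modulo the classes $(E,0)$. By Almkvist's theorem
\cite[II.7.4.3]{WK}, $\chi_\alpha(t)=\det(1-t\alpha)$ identifies $\End_0(A)$
with a dense subring of $W(A)$. The map $\partial$ commutes with extension of
scalars and with transfer. The substitution $t\mapsto zt$ extends to
$\mathbb P^1_{A'}$, and takes $(N,s)$ to $(N,zs)$. Hence $\partial$ turns
$\Theta_z$ into the action of $(A',z)$. It remains to show that each element
of $\Nil_*(f)$ is killed by some $I_k\cap\End_0(A)$.

Put $B_k=\Z[s]/(s^k)$. Let $\cC_k(Y)$ consist of the quasi-coherent complexes
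on $Y\times\Spec B_k$ which are perfect over $Y$. We claim that
$\varinjlim\cC_k(Y)\to\bNil(Y)$ is fully faithful. Let $N,N'\in\cC_k(Y)$ and
$j\ge k$. The fiber of $B_j\oo^L_{\Z[s]}N\to N$ is
\[
N_j=\operatorname{Tor}_1^{\Z[s]}(B_j,B_k)[1]\oo^L_{B_k}N.
\]
By adjunction, the cofiber of $\Map_{\cC_j}(N,N')\to\Map_{\bNil}(N,N')$ is the
spectrum $\Map_{\cC_j}(N_j,N')$. The transition $N_{j+k}\to N_j$ is null,
because it is zero on the bimodules $\operatorname{Tor}_1$. This proves the
claim. Also, every $N$ in $\bNil(Y)$ is a retract of $B_k\oo^L_{\Z[s]}N$ for
large $k$. Nonconnective $K$-theory commutes with filtered colimits and is
unchanged by idempotent completion \cite{BGT}. So every element of $\Nil_*(f)$
comes from some $K_*\cC_k(f)$.

Fix $k$ and put $B=A[s]/(s^k)$. A nilpotent endomorphism $\beta$ of a finitely
generated projective $B$-module $E'$ defines a functor $\cC_k(Y)\to\bNil(Y)$,
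$N\mapsto(E'\oo_BN,\beta\oo1)$, natural in $Y$. By additivity we get a pairing
\[
\Nil_0(B)\oo K_*\cC_k(f)\to\Nil_*(f).
\]
The action of $(E,\alpha)$ on the image of $K_*\cC_k(f)$ is the pairing with
$(E\oo_AB,\alpha s)$. Under $\Nil_0(B)\cong NK_1(B)$ \cite[III.3.5.3]{WK}, this
class corresponds to the automorphism $1-ts\alpha$, which is the identity
modulo $s$. As $s$ is nilpotent, $SK_1(B[t])\cong SK_1(A[t])$. So the class is
determined by its determinant $\chi_\alpha(st)\in B[t]$, which depends only on
$\chi_\alpha$ modulo $t^k$. Thus $I_k\cap\End_0(A)$ kills the image of
$K_*\cC_k(f)$.
\end{proof}

\section{Torus actions on $K_n(f)$ and $\Pic(f)$}

Suppose now that $T=\Spec\Z[M]$ acts on $X$ and $S$ over $A$, and that $f$ is
equivariant. Pulling back along the action gives a map
\[
\delta:K_*(f)\to K_*(f[M]),
\]
which is split by the restriction $\epsilon$ to $1\in T$. (For a map of
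$M$-graded rings, $\delta$ comes from $b\mapsto bx^{\deg b}$. This is the
Swan--Weibel homotopy trick, used in \cite{W}.) We define
\[
K_n(f)_\rho=\delta^{-1}\bigl(K_n(f[M])_\rho\bigr).
\]
These subgroups are natural for equivariant pullbacks. If we restrict the
action along the map of tori given by $\phi:M\to M'$, then $K_n(f)_\rho$ lies
in the subgroup for the ray containing $\phi(\rho)$, by Proposition
\ref{group}(2).

\begin{theorem}\label{rays}
$K_n(f)=\bigoplus_\rho K_n(f)_\rho$.
\end{theorem}

\begin{proof}
As $\delta$ is injective, it suffices to show that its image is a graded
subgroup of $\bigoplus_\rho K_n(f[M])_\rho$. Consider the two maps
\[
\delta',\ \Delta:K_n(f[M])\to K_n((f[M])[M]),
\]
which are the pullbacks along $(x,y_1,y_2)\mapsto(y_1x,y_2)$ and
$(x,y_1,y_2)\mapsto(x,y_1y_2)$, where $y_1,y_2\in T$. We have
$\delta'\delta=\Delta\delta$. Conversely, if $\delta'u=\Delta u$, then setting
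$y_2=1$ gives $\delta(\epsilon u)=u$. So the image of $\delta$ is the kernel of
$\delta'-\Delta$.

Grade the target by the rays of the second copy of $M$. Then $\delta'$ is
graded, by naturality in $f$. The map $\Delta$ is induced by the diagonal
$M\to M\oplus M$, so it is graded by Proposition \ref{group}(2,3). Hence the
kernel is graded.
\end{proof}

For the translation action on $f[M]$ we have $\delta=\Delta$. So in this case
Theorem \ref{rays} and Proposition \ref{group} give the same decomposition.

A homomorphism $\lambda:M\to\Z$ and a pair $(A',z)$ as above determine a point
$\lambda(z)\in T(A')$. Let $\Theta_z^\lambda$ be the operator on $K_*(f)$ which
extends scalars to $A'$, pulls back along $\lambda(z)$, and applies $\tr$.
Put $\delta_\lambda=\lambda_*\delta:K_*(f)\to K_*(f[t,1/t])$. This map is
split injective, and it commutes with extension of scalars and with $\tr$. It
turns $\lambda(z)^*$ into the substitution $t\mapsto zt$. Therefore
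\begin{equation}\label{inter}
\delta_\lambda\Theta^\lambda_z=\Theta_z\delta_\lambda .
\end{equation}

\begin{theorem}\label{module}
If $\lambda$ is positive on $\rho$, there is a unique continuous $W(A)$-module
structure on $K_n(f)_\rho$ in which each $\chi(z)$ acts as $\Theta_z^\lambda$.
\end{theorem}

\begin{proof}
Extension of scalars and $\lambda(z)^*$ are equivariant pullbacks, so they
respect the rays. So does $\tr$: by base change and the projection formula, it
commutes with $\delta$, with $\xi\mapsto\xi(x^\gamma)$, and with multiplication
by $\{x^\gamma\}$. Thus $\Theta_z^\lambda$ preserves $K_n(f)_\rho$.

By Proposition \ref{group}(2), $\delta_\lambda$ embeds $K_n(f)_\rho$ in
$N_+=NK_n(f)$. By \eqref{inter}, the image is stable under all $\Theta_z$. By
Lemma \ref{approx} and Proposition \ref{NK}, any Witt vector acts on any given
element of $NK_n(f)$ as some $\Theta_z$ does. So the image is a submodule.
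Uniqueness follows from Lemma \ref{approx}.
\end{proof}

\begin{example}\label{poly}
Let $f$ be any morphism over $A$, and let $\mathbb G_m^r$ scale the variables
of $f[\N^r]$. If $v$ is primitive with positive coordinates, and $\rho$ is its
ray, then Theorem \ref{Nr} and Proposition \ref{group}(1) give
\[
K_n(f[\N^r])_\rho=K_n(f[\Z^r])_\rho\cong\bigoplus\nolimits_JNK_{n-|J|}(f).
\]
Together with Theorem \ref{Nr}, this proves Theorem \ref{B}. If $\lambda(v)=1$
and $L_v=\ker\lambda$, the isomorphism is $W(A)$-linear, because
$\Theta^\lambda_z$ takes $\xi(x^v)\,\omega_{v,J}$ to
$(\Theta_z\xi)(x^v)\,\omega_{v,J}$. For $r=1$ we recover the module $NK_n(f)$.
\end{example}

To pass to $\Pic(f)$, we show that the operators $\Theta^\lambda_z$ also
determine the decomposition.

\begin{lemma}\label{stable}
Let $H\subseteq K_n(f)$ be a subgroup stable under all $\Theta^\lambda_z$. Then
$H=\bigoplus_\rho H\cap K_n(f)_\rho$, and the terms with $\rho\ne0$ are
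$W(A)$-submodules.
\end{lemma}

\begin{proof}
Fix $u\in H$ and $\lambda$. Write $u=u_0+u_++u_-$, grouping the components of
$u$ by the sign of $\lambda$. Then $\delta_\lambda u_\pm\in N_\pm$ and
$\delta_\lambda u_0=e+e'\{t\}$ with $e,e'\in K_*(f)$. The operator $\Theta_z$
acts on $N_+$ as $\chi(z)$, and on $N_-\cong NK_n(f)$ as $\chi(z^{-1})$. Choose
$m$ so that $I_m$ kills both $\delta_\lambda u_\pm$.

Apply Lemma \ref{approx} over $\Z$ to $(w,w')=(1-t,1)$ and to $(1,1)$, and
extend scalars to $A$. We get units $z_1$ and $z_2$. Since $z_i$ has norm $1$
and $K_1(\Z)=\{\pm1\}$, we have $\tr\{z_i\}=0$. So both $\Theta_{z_i}$ multiply
$e+e'\{t\}$ by $2m$. It follows from \eqref{inter} that
$u_+=\Theta^\lambda_{z_1}u-\Theta^\lambda_{z_2}u$ lies in $H$. Using $-\lambda$,
we get $u_-\in H$, and hence $u_0\in H$.

Any two rays are distinguished by the sign of some $\lambda$. By induction on
the number of nonzero components, all components of $u$ lie in $H$. The last
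assertion follows from Lemma \ref{approx} and continuity.
\end{proof}

Let $\Kt(Y)$ be the fiber of the rank map $\Omega^\infty K(Y)\to H^0(Y,\Z)$.
This is a Zariski sheaf of infinite loop spaces. Since a local ring $R$ has
$K_0(R)=\Z$ and $K_1(R)=R^\times$, its $1$-truncation as a sheaf is the stack
$B\mathbb G_m$ of line bundles; the truncation map is the determinant. Taking
$\pi_0$ of the fibers of $f^*$ gives a homomorphism
$\det:\Kt_0(f)\to\Pic(f)$, where $\Kt_0(f)\subseteq K_0(f)$ consists of the
classes of rank zero on $S$. It is onto, because
$\mathcal L\mapsto[\mathcal L]-[\cO]$ is a natural pointed section of
$\Kt\to B\mathbb G_m$. Let $SK_0(f)$ be its kernel.

\begin{theorem}\label{Pic}
$\Pic(f)$ is the direct sum of the groups
\[
\Pic(f)_\rho=\det\bigl(\Kt_0(f)\cap K_0(f)_\rho\bigr).
\]
If $\rho\neq0$, then $K_0(f)_\rho\subseteq\Kt_0(f)$, and $\Pic(f)_\rho$ is a
quotient $W(A)$-module of $K_0(f)_\rho$ for each structure in Theorem
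\ref{module}.
\end{theorem}

\begin{proof}
If $u\in K_0(f)_\rho$ and $\lambda$ is positive on $\rho$, then $u=\xi(1)$ for
$\xi=\delta_\lambda u\in NK_0(f)$. So $u$ has the rank of $\xi(0)=0$. By Lemma
\ref{stable}, it now suffices to show that the $\Theta^\lambda_z$ preserve
$\Kt_0(f)$ and $SK_0(f)$. Pullbacks preserve both, and $\tr$ preserves rank
zero. It remains to show that $\tr$ preserves $SK_0$.

Consider the sheaf $Y\mapsto\Kt(Y\times_AA')$ on $A$-schemes. Its stalks are
values of $\Kt$ on semilocal rings $R$, for which $\Kt_0(R)=\Pic(R)=0$ and
$K_1(R)=R^\times$. So the determinant identifies its $1$-truncation with
$Y\mapsto B\mathbb G_m(Y\times_AA')$. The transfer is a map from this sheaf to
$\Kt$, so it induces a map of $1$-truncations. Passing to the fibers of $f^*$,
we see that $\det\circ\tr$ factors through $\det$.
\end{proof}

For the scaling action on $f[t]$, the summand of $\Pic(f[t])$ for the positive
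ray is $N\Pic(f)$. So the module structures of \cite{SW}, and the linearity of
the determinant, extend to every morphism of schemes over $A$.

\section{Monoids defined by open cones}\label{sec:cones}

From now on, no torus acts on $f$ itself. If $P$ is a submonoid of a lattice
$L$, then Theorem \ref{rays} decomposes $K_*(f[P])$ along the rays of $L$. If a
monoid $P$ has no nonzero units, $\Kb(f[P])$ denotes the fiber of the split
map $K(f[P])\to K(f)$ which sends $x^a$ to $0$ for $a\ne0$.

\begin{lemma}\label{support}
Let $P\subset L$ be finitely generated, with no nonzero units. If
$u\in\Kb_n(f[P])$ has a nonzero component on $\rho$, then $\rho$ meets
$P\setminus0$.
\end{lemma}

\begin{proof}
If $\lambda:L\to\Z$ is positive on $P\setminus0$, then $\delta_\lambda u$ is
defined over $f[P][t]$ and vanishes at $t=0$. So $\lambda$ is positive on
$\rho$. As this holds for all such $\lambda$, the ray $\rho$ is nonzero and
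lies in the cone of $P$.
\end{proof}

By a {\it cone datum} $(\Gamma,p,U)$ we mean a torsionfree abelian group
$\Gamma$, a homomorphism $p:\Gamma\to V$ with dense image in a
finite-dimensional real vector space, and a nonempty open convex cone
$U\subset V$ with $0\notin U$. It is important that $p$ is not required to be
injective. Put
\[
\Gamma_U=\{0\}\cup p^{-1}(U),
\]
and let $\mathfrak a_U\subset\Z[\Gamma_U]$ be the ideal spanned by the
$x^\gamma$ with $\gamma\ne0$.

The next two lemmas adapt devices from Gubeladze's work on divisible monoids
(see \cite{G1,BG}): excision for the interior, and approximation of simplicial
monoids by free ones.

\begin{lemma}[Excision]\label{excision}
Let $\Z[\Gamma_U]\to\Lambda$ be a map of commutative rings taking
$\mathfrak a_U$ isomorphically onto an ideal $\mathfrak a$, with
$\Lambda/\mathfrak a$ free over $\Z$. Then
$\Kb(f[\Gamma_U])\to K(f_\Lambda)\to K(f_{\Lambda/\mathfrak a})$ is a
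fibration sequence.
\end{lemma}

\begin{proof}
As in Theorem \ref{quinn}, we may replace $f$ by a ring $R$. Put
$J=R\oo\mathfrak a_U$ and $J^+=\Z\oplus J$. By Suslin's theorem \cite{Su} (see
\cite{Ta} for the nonconnective form), $J$ satisfies excision in $K$-theory if
$\operatorname{Tor}_i^{J^+}(\Z,\Z)=0$ for all $i>0$.

By density, there are $\gamma_k\in p^{-1}(U)$ with $p\gamma_k\to0$ and
$\gamma_k-\gamma_{k+1}\in p^{-1}(U)$. If $\gamma\in p^{-1}(U)$, then
$\gamma-\gamma_k\in p^{-1}(U)$ for large $k$. Hence $J=J^2$. As monomials act
injectively on $J$, it also follows that the maps $x^{\gamma_k}:J^+\to J$
identify $J$ with the colimit of copies of $J^+$ along the
$x^{\gamma_k-\gamma_{k+1}}$. So $J$ is flat over $J^+$, and the Tor groups
vanish.
\end{proof}

\begin{lemma}\label{simplicial}
If $U$ is simplicial, i.e., the open orthant for a basis of $V$, then
$K_n(f[\Gamma_U])\to K_n(f[\Gamma])$ is injective.
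\end{lemma}

\begin{proof}
Order $\Gamma$ with positive cone $\Gamma_U$. This order is directed, and
$m\gamma\ge0$ with $m>0$ implies $\gamma\ge0$. It also has the interpolation
property. Indeed, suppose $a_1,a_2\le b_1,b_2$. If some $a_i$ equals some
$b_j$, that element lies between the two pairs. Otherwise, by density, some
$p\gamma$ lies strictly between the $pa_i$ and the $pb_j$ in every coordinate.

The theorem of Effros, Handelman and Shen (\cite{EHS}, \cite[3.19]{Go}) says
that an ordered group with these three properties is a filtered colimit of
ordered groups $(\Z^k,\N^k)$. Each map $K_n(f[\N^k])\to K_n(f[\Z^k])$ is
injective, hence so is the colimit.
\end{proof}

The general case rests on the following deformation lemma. We first draw the
consequence we need, and then prove it.

\begin{lemma}\label{key}
Let $P$ be a finitely generated submonoid of a lattice $L$, and $\rho$ a ray
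meeting $P\setminus0$. Suppose that $u\in K_n(f[P])_\rho$ vanishes in
$K_n(f[L])$. Then $\phi_*u=0$ in $K_n(f[\Gamma_U])$, for every cone datum
$(\Gamma,p,U)$ and every homomorphism $\phi:L\to\Gamma$ with
$p\phi(P\setminus0)\subset U$.
\end{lemma}

\begin{theorem}\label{cone}
For every cone datum, the inclusion $\Gamma_U\subset\Gamma$ induces an
isomorphism
\[
\Kb_n(f[\Gamma_U])\xrightarrow{\ \cong\ }
\bigoplus\nolimits_{p(\rho)\subset U}K_n(f[\Gamma])_\rho .
\]
\end{theorem}

\begin{proof}
Any element of the left side comes from some $u\in\Kb_n(f[P])$, where
$P\subset\Gamma_U$ is finitely generated and lies in a lattice
$L\subset\Gamma$. By Lemma \ref{support}, its image lies in the right side. If
the image is zero, we may enlarge $L$ so that $u$ vanishes in $K_n(f[L])$.
Then so does each component of $u$. By Lemma \ref{key}, each component
vanishes in $K_n(f[\Gamma_U])$. This proves injectivity.

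For surjectivity, consider a generator \eqref{gens} with $p\gamma\in U$. The
case $k=0$ is clear. For $k>0$, the set $O=U\cap(p\gamma/k-U)$ is open and
nonempty. Since $p\Gamma$ is dense, the subgroup generated by $p^{-1}(O)$ has
dense image. So it meets every translate of $p^{-1}(O)$, and must be $\Gamma$.
By multilinearity, we may therefore assume that all $p\gamma_i$ lie in $O$.
Then $\gamma_0=\gamma-\gamma_1-\dots-\gamma_k$ lies in $p^{-1}(U)$. Our
generator is the image of
\[
\xi(x_0x_1\cdots x_k)\{x_1\}\cdots\{x_k\}
\]
under $x_i\mapsto x^{\gamma_i}$. By Theorem \ref{Nr}, this element comes from
$\Kb_n(f[\N^{k+1}])$, which maps to $\Kb_n(f[\Gamma_U])$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Call an element of $K_*(f[P])$ {\it negligible} if it satisfies the conclusion
for all $(\Gamma,p,U)$ and $\phi$. Let $v\in\rho$ be primitive, and let
$q:L\to L'=L/\Z v$ be the projection. Choose a basis of $L'$, and let
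$\omega_I$ be the corresponding products of symbols. Let
$\delta:K_*(f[P])\to K_*(f[P][L'])$ be induced by $a\mapsto(a,qa)$.

Since $q(\rho)=0$, we have $\delta u=\sum_Iu_I\,\omega_I$ for unique
$u_I\in K_*(f[P])$. Applying $\epsilon$ shows that $u_\emptyset=u$. By the
uniqueness of such expressions over $f[L]$, each $u_I$ vanishes in
$K_*(f[L])$. Comparing coefficients in the identity
$\delta'\delta u=\Delta\delta u$ of Theorem \ref{rays} gives
\begin{equation}\label{triangular}
\delta u_I=u_I+\sum\nolimits_{J\supsetneq I}\pm u_J\,\omega_{J\setminus I}.
\end{equation}
We prove that each $u_I$ is negligible, by descending induction on $|I|$. So
put $w=u_I$, and assume that $u_J$ is negligible for all $J\supsetneq I$.

Fix $(\Gamma,p,U)$ and $\phi$, and set
\[
\Omega=\{h\in\Hom(L',V):(p\phi+hq)(P\setminus0)\subset U\}.
\]
This set is convex and contains $0$. It is open because $P$ is finitely
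generated. For $g\in\Hom(L',\Gamma)$ with $pg\in\Omega$, put
\[
w_g=(\phi+gq)_*w\ \in K_*(f[\Gamma_U]).
\]
The points $pg$ are dense in $\Omega$. We must show that $w_0=0$.

\smallskip
{\it Step 1: each $h\in\Omega$ has a neighborhood such that $w_g=w_{g'}$
whenever $pg$ and $pg'$ lie in it.}
Define two more cone data, with the same cone $U$:
\begin{align*}
\Gamma'&=\Gamma\oplus L', & p'(\gamma,b)&=p\gamma+hb,\\
\Gamma''&=\Gamma\oplus L'\oplus L', & p''(\gamma,b,b')&=p\gamma+hb.
\end{align*}
The map $\psi=(\phi,q):L\to\Gamma'$ has $p'\psi=p\phi+hq$. By the inductive
hypothesis, $\psi_*u_J=0$ in $K_*(f[\Gamma'_U])$ for $J\supsetneq I$. Applying
$\psi\times1$ to \eqref{triangular}, we get
\begin{equation}\label{ab}
\alpha_*w=\beta_*w,\quad\text{where}\quad
\alpha(a)=(\phi a,qa,qa),\quad\beta(a)=(\phi a,qa,0).
\end{equation}
This equation holds in $K_*(f[\Gamma'_U\times L'])$.

Both $\alpha$ and $\beta$ take $P$ into the submonoid $\Gamma''_U$ of
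$\Gamma'_U\times L'$. The ideal $\mathfrak a_U$ of $\Z[\Gamma''_U]$ is the
kernel of the split surjection $\Z[\Gamma'_U\times L']\to\Z[L']$. By Lemma
\ref{excision}, the map
\[
K_*(f[\Gamma''_U])\to K_*(f[\Gamma'_U\times L'])
\]
is the direct sum of an isomorphism and the injection $K_*(f)\to K_*(f[L'])$.
So \eqref{ab} holds in $K_*(f[\Gamma''_U])$. Therefore it holds in $K_*(f[Q])$
for some finitely generated submonoid $Q\subset\Gamma''_U$ containing
$\alpha(P)$ and $\beta(P)$.

Given $g$ and $g'$, define $\tau:\Gamma''\to\Gamma$ by
\[
\tau(\gamma,b,b')=\gamma+gb+(g'-g)b'.
\]
Then $(p\tau-p'')(\gamma,b,b')=(pg-h)b+(pg'-pg)b'$. If $pg$ and $pg'$ are close
enough to $h$, then $p\tau$ takes the finitely many nonzero generators of $Q$
into $U$, so $\tau(Q)\subset\Gamma_U$. Since $\tau\alpha=\phi+g'q$ and
$\tau\beta=\phi+gq$, applying $\tau_*$ to \eqref{ab} gives $w_{g'}=w_g$.

\smallskip
By density, Step 1 defines a locally constant function on $\Omega$ whose value
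at $pg$ is $w_g$. As $\Omega$ is connected, $w_g$ is independent of $g$.

\smallskip
{\it Step 2: some $w_g$ is zero.}
The vector $e=p\phi(v)$ lies in $U$. Since $0\notin U$, there is a linear form
$\mu$ on $V$ which is positive on $U$, with $\mu(e)=1$. The map
$a\mapsto\mu(p\phi a)e-p\phi a$ kills $v$, so it equals $hq$ for some $h$. Then
$p\phi+hq$ takes $P\setminus0$ into $\R_{>0}\,e$.

Choose a simplicial open cone $U'\subseteq U$ containing $e$. If $pg$ is close
to $h$, then $p(\phi+gq)$ takes $P\setminus0$ into $U'$. The image of $w$ in
$K_*(f[\Gamma_{U'}])$ vanishes in $K_*(f[\Gamma])$, because $\phi+gq$ is
defined on $L$ and $w$ vanishes in $K_*(f[L])$. By Lemma \ref{simplicial} this
image is zero. Hence $w_0=w_g=0$.
\end{proof}

\section{Dilations}\label{sec:dil}

Let $P$, $L$, $C$ and $L_F$ be as in the Introduction. For a face $F$ of $C$,
write $V_F$ for its span and $F^\circ$ for its relative interior. The monoid
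$P\cap F$ contains a translate of $L_F\cap F$ \cite[2.33]{BG}. Consequently,
for a sequence $(a_c)_{c\ge1}$ in $L_F$:
\begin{equation}\label{deep}
\text{if $a_c/c$ converges to a point of $F^\circ$, then $a_c\in P$ for
$c\gg0$.}
\end{equation}

Suppose given a torsionfree abelian group $\Gamma$, a homomorphism
$p:\Gamma\to L\oo\R$, and subgroups $\Gamma^F$ indexed by the nonzero faces.
Assume that $p\Gamma^F$ is a dense subgroup of $V_F$, and that
$\Gamma^F\subseteq\Gamma^G$ when $F\subseteq G$. Each $(\Gamma^F,p,F^\circ)$ is
a cone datum; let $\Pi_F$ be its monoid. The sum of points of $F^\circ$ and
$G^\circ$ is interior to the smallest face containing $F$ and $G$. So
$\Pi=\bigcup_F\Pi_F$ is a monoid.

\begin{lemma}\label{faces}
The inclusions induce an isomorphism
$\bigoplus_{F\ne0}\Kb_n(f[\Pi_F])\cong\Kb_n(f[\Pi])$.
\end{lemma}

\begin{proof}
List the nonzero faces as $F_1,\dots,F_m$, in order of nonincreasing
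dimension. The nonconstant monomials of $\Pi_{F_1},\dots,\Pi_{F_i}$ span an
ideal of $\Z[\Pi]$. Let $\Lambda_i$ be the quotient, so that
$\Lambda_0=\Z[\Pi]$ and $\Lambda_m=\Z$. Lemma \ref{excision} gives fibration
sequences
\[
\Kb(f[\Pi_{F_i}])\to K(f_{\Lambda_{i-1}})\to K(f_{\Lambda_i}).
\]
Consider the map
$K_*(f)\oplus\bigoplus_{j>i}\Kb_*(f[\Pi_{F_j}])\to K_*(f_{\Lambda_i})$. It is an
isomorphism for $i=m$. If it is an isomorphism for $i$, then it splits the
long exact sequence of the fibration, as it factors through
$K_*(f_{\Lambda_{i-1}})$. So it is an isomorphism for $i-1$, and eventually
for $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Let $\Gamma^F$ be the group of sequences $(a_c)_{c\geq1}$ in $L_F$ for
which $a_c/c$ converges, modulo the sequences which are eventually zero. Put
$\Gamma=\Gamma^C$ and $p((a_c))=\lim a_c/c$. Then $\Gamma$ is torsionfree and
$p\Gamma^F=V_F$. The homomorphism $\iota(a)=(ca)_c$ takes $P$ into $\Pi$, and
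$L_F$ into $\Gamma^F$.

Taking $F=0$ in the hypothesis shows that $u\in\Kb_n(f[P])$. By Lemma
\ref{faces}, $\iota_*u=\sum u_F$ with $u_F\in\Kb_n(f[\Pi_F])$. Suppose that $F$
is minimal with $u_F\neq0$. Consider the ring map $\Z[\Pi]\to\Z[\Gamma^F]$
which fixes $x^\gamma$ if $p\gamma\in F$ and kills it otherwise. It kills $u_G$
for $G\not\subseteq F$, so it takes $\iota_*u$ to the image of $u_F$. This is
nonzero by Theorem \ref{cone}. But the composite
$\Z[P]\to\Z[\Pi]\to\Z[\Gamma^F]$ factors through $\Z[L_F]$, where $u$ vanishes.
This contradiction shows that $\iota_*u=0$.

It follows that $\iota_*u=0$ in $K_n(f[Q])$ for some finitely generated
$Q\subset\Pi$ containing $\iota(P)$. The group generated by $Q$ is free.
Lifting a basis to sequences, we get homomorphisms $e_c$ from this group to
$L$ such that $(e_c\gamma)_c$ represents $\gamma$. For $c\gg0$ we have
$e_c(Q)\subseteq P$, by \eqref{deep}, and $e_c\iota$ is multiplication by $c$.
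Hence $\theta_cu=(e_c)_*\iota_*u=0$.

(2) Put $D=\bigcup_i(c_1\cdots c_i)^{-1}\Z$ and $\Gamma^F=L_F\oo D$, and let
$p$ be the inclusion of $L\oo D$ in $L\oo\R$. By \eqref{deep}, $\Pi$ is the
union of the monoids $(c_1\cdots c_i)^{-1}P$. So the left side of (2) is
$\Kb_n(f[\Pi])$. By Lemma \ref{faces} and Theorem \ref{cone}, it equals
\[
\bigoplus_{F\ne0}\ \bigoplus_{\rho\subset F^\circ}\
\varinjlim_{\theta_{c_i}}K_n(f[L_F])_\rho .
\]
The rays of $L_F$ are in bijection with those of $L$ lying in $V_F$. Now apply
Proposition \ref{group}(1) to $L_F$, and note that
\[
\theta_c\bigl(\xi(x^v)\,\omega_{v,J}\bigr)=c^{|J|}(V_c\xi)(x^v)\,\omega_{v,J}.
\]

(3) Suppose that $NK_q(f)=0$ for $n-r<q\le n$. By Proposition \ref{group}(1),
$K_n(f[L_F])_\rho=0$ for all $F$ and all $\rho\ne0$. By Lemma \ref{support}
for $P\cap F$, every element of $\Kb_n(f[P])$ vanishes in $K_n(f[L_F])$. So (1)
applies.

Conversely, suppose that each element is killed by all large dilations. Apply
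(2) to the constant sequence $c_i=\ell$ and to a ray in $C^\circ$. We find that
for $0\le j<r$, each element of $NK_{n-j}(f)$ is killed by a power of
$\ell^jV_\ell$. Now $V_\ell$ followed by the transfer for
$\Z[t^\ell]\subset\Z[t]$ is multiplication by $\ell$. So $NK_{n-j}(f)$ is
$\ell$-primary torsion. Taking $\ell=2$ and $\ell=3$ shows that it is zero.
\end{proof}

\begin{corollary}
Let $R$ be an associative ring with $NK_q(R)=0$ for all $q\le n$. Let $P$ be
any submonoid of a torsionfree abelian group, with no nonzero units. Then each
element of $\Kb_n(R[P])$ is killed by $\theta_c$ for all sufficiently large
$c$. In particular, for every sequence $c_i\ge2$,
\[
K_n(R)\cong\varinjlim\nolimits_{\theta_{c_i}}K_n(R[P]).
\]
\end{corollary}

\begin{proof}
Each element comes from a finitely generated submonoid of $P$, to which
Theorem \ref{C}(3) applies.
\end{proof}

\begin{thebibliography}{CHWW2}

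\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, A universal
characterization of higher algebraic $K$-theory, {\it Geom. Topol.} 17 (2013),
733--838.

\bibitem[BG]{BG} W. Bruns and J. Gubeladze, {\it Polytopes, Rings, and
$K$-Theory}, Springer, 2009.

\bibitem[CHWW1]{CHWW1} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
Bass' $NK$ groups and $cdh$-fibrant Hochschild homology, {\it Invent. Math.}
181 (2010), 421--448.

\bibitem[CHWW2]{CHWW2} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
The $K$-theory of toric schemes over regular rings of mixed characteristic,
arXiv:1703.07881.

\bibitem[D]{D} J. F. Davis, Some remarks on Nil groups in algebraic
$K$-theory, arXiv:0803.1641.

\bibitem[EHS]{EHS} E. Effros, D. Handelman and C.-L. Shen, Dimension groups
and their affine representations, {\it Amer. J. Math.} 102 (1980), 385--407.

\bibitem[Go]{Go} K. Goodearl, {\it Partially Ordered Abelian Groups with
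Interpolation}, AMS, 1986.

\bibitem[G1]{G1} J. Gubeladze, The nilpotence conjecture in $K$-theory of
toric varieties, {\it Invent. Math.} 160 (2005), 173--216.

\bibitem[G2]{G2} J. Gubeladze, Global coefficient ring in the nilpotence
conjecture, arXiv:math/0701430.

\bibitem[HW]{HW} C. Haesemeyer and C. Weibel, Module structure of the
$K$-theory of polynomial-like rings, arXiv:2209.04029.

\bibitem[HP]{HP} I. Hambleton and E. Pedersen, Identifying assembly maps in
$K$- and $L$-theory, {\it Math. Ann.} 328 (2004), 27--57.

\bibitem[Q]{Q} F. Quinn, Algebraic $K$-theory over virtually abelian groups,
{\it J. Pure Appl. Algebra} 216 (2012), 170--183.

\bibitem[SW]{SW} V. Sadhu and C. Weibel, Relative Cartier divisors and
$K$-theory, in {\it $K$-Theory (Mumbai, 2016)}, Hindustan Book Agency, 2018,
1--19; arXiv:1604.05951.

\bibitem[St]{St} J. Stienstra, Operations in the higher $K$-theory of
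endomorphisms, in {\it Current Trends in Algebraic Topology}, CMS Conf. Proc.
2, AMS, 1982.

\bibitem[Su]{Su} A. Suslin, Excision in integer algebraic $K$-theory,
{\it Proc. Steklov Inst. Math.} 208 (1995).

\bibitem[Tab]{Tab} G. Tabuada, $\mathbb A^1$-homotopy invariance of algebraic
$K$-theory with coefficients and du Val singularities, {\it Ann. K-Theory} 2
(2017), 1--25.

\bibitem[Ta]{Ta} G. Tamme, Excision in algebraic $K$-theory revisited,
{\it Compos. Math.} 154 (2018), 1801--1814.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, Higher algebraic $K$-theory of
schemes and of derived categories, in {\it The Grothendieck Festschrift III},
Birkh\"auser, 1990, 247--435.

\bibitem[W]{W} C. Weibel, Module structures on the $K$-theory of graded rings,
{\it J. Algebra} 105 (1987), 465--483.

\bibitem[WK]{WK} C. Weibel, {\it The $K$-book}, Grad. Studies in Math. 145,
AMS, 2013.

\end{thebibliography}
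\end{document}
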